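\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\tw}{\tilde w}

\begin{document}

\title[A short proof for the stationary VPB system]{A short proof of existence and stability for the stationary Vlasov--Poisson--Boltzmann system in a convex domain}
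\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Jin constructed a stationary solution of the Vlasov--Poisson--Boltzmann system in a convex domain, with inflow data and an external field, and proved its exponential stability. We give a short proof of both theorems under weaker hypotheses. After an explicit transported term is subtracted, the first derivatives of the solution obey the same $L^\infty$ estimate as the solution itself. The reason is that $\operatorname{dist}(x,\partial\Omega)^{-1/2}$ commutes with the collision operator and is integrable along characteristics. The underlying $L^2$ estimate comes from one explicit multiplier, and one contraction argument serves both the stationary and the dynamical problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dilute gas of charged hard spheres in a container $\Omega\subset\R^3$, subject to an external potential $\phi_E(x)$, is described by the Vlasov--Poisson--Boltzmann (VPB) system
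\begin{equation}\label{VPB}
\begin{cases}
\p_tF+v\cdot\nabla_xF-\nabla_x(\phi+\phi_E)\cdot\nabla_vF=Q(F,F), & F|_{\gamma_-}=F_b,\\
-\Delta_x\phi=\int_{\R^3}F\dd v-e^{-\phi_E}, & \phi|_{\p\Omega}=0.
\end{cases}
\end{equation}
Here $F_b(x,v)$ is the distribution of the incoming particles, and
\[
Q(F,G)=\iint_{\R^3\times\mathbb S^2}B\,[F(u')G(v')-F(u)G(v)]\dd\omega\dd u,\qquad B=|(v-u)\cdot\omega|,
\]
with $v'=v+[(u-v)\cdot\omega]\omega$ and $u'=u+v-v'$. We write $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$.

Without fields, solutions near $\mu$ in bounded domains are obtained by the $L^2$--$L^\infty$ method of Guo \cite{G}, which Esposito, Guo, Kim and Marra \cite{EGKM} extended to stationary problems. Their derivatives are singular at grazing velocities. In convex domains, Guo, Kim, Tonon and Trescases \cite{GKTT} controlled the singularity with a kinetic weight. Stationary regularity was established by Chen and Kim \cite{CK} for diffuse reflection, and by I-K.~Chen, Hsia and Kawagoe \cite{CHK} for inflow data.

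For the VPB system, regularity enters already in the proof of well-posedness, because two solutions have different characteristics. Cao, Kim and Lee \cite{CKL} built global solutions with diffuse reflection. Cao \cite{Cao} obtained local weighted $C^1$ solutions when the force points outward at the boundary, a sign condition also used by Hwang and Vel\'azquez \cite{HV}. The stationary problem was solved by H.~Chen and Jin \cite{CJ}. This paper gives a new proof of their two theorems:
\begin{enumerate}
\item existence, uniqueness, regularity and nonnegativity of the stationary solution;
\item its exponential stability, with derivative bounds uniform in time.
\end{enumerate}
We use no lemma of \cite{CJ} and no regularity or well-posedness theorem for the Boltzmann equation. We quote only classical facts on the collision operator, the Dirichlet problem and linear transport. They are stated in Section~\ref{sec:prelim}.

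\subsection{Basic setting}

The domain $\Omega$ is bounded, of class $C^3$, and strictly convex in the sense that its principal curvatures are positive. We assume $0\in\Omega$. Let $n$ be the outward normal, $d(x)=\operatorname{dist}(x,\p\Omega)$, and
\[
\gamma_-=\{(x,v)\in\p\Omega\times\R^3:\ n(x)\cdot v<0\}.
\]
Fix a small $\delta\in(0,\frac14)$. Where $d\le\delta$, the function $d$ is $C^2$, the nearest boundary point $\tilde x$ is unique, and
\begin{equation}\label{curv}
-v\cdot\nabla^2d\,v\asymp|v|^2-|v\cdot\nabla d|^2 .
\end{equation}

\subsection{Stationary problem and well-posedness}

Put $\rho=e^{-\phi_E}$ and $M=\sqrt{\rho\mu}$, and write $F=M^2+Mh$, $F_b=M^2+Mf_b$. Define
\begin{gather*}
\Gamma_+(f,g)=\iint B\sqrt{\mu(u)}f(u')g(v')\dd\omega\dd u,\qquad
\nu_f=\iint B\sqrt{\mu(u)}f(u)\dd\omega\dd u,\qquad \Gamma_-(f,g)=\nu_f\,g,\\
\Gamma=\Gamma_+-\Gamma_-,\qquad \nu=\nu_{\sqrt\mu},\qquad
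\cL f=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu)=\nu f-Kf .
\end{gather*}
The charge, potential and total field associated with $h$ are
\[
a_h=\int Mh\dd v,\qquad -\Delta\phi_h=a_h,\quad \phi_h|_{\p\Omega}=0,\qquad E_h=-\nabla(\phi_E+\phi_h).
\]
With $\cD_E=\p_t+v\cdot\nabla_x+E\cdot\nabla_v$, system \eqref{VPB} becomes
\begin{equation}\label{eq:h}
\cD_{E_h}h+\rho\cL h+\cV h=\cN(h),\qquad h|_{\gamma_-}=f_b,
\end{equation}
where
\[
\cV h=(v\cdot\nabla\phi_h)M,\qquad \cN(h)=\sqrt\rho\,\Gamma(h,h)-\tfrac12(v\cdot\nabla\phi_h)h .
\]

\begin{definition}\label{def}
(a) Fix $0<\tilde\theta<\theta<\frac14$, and set $w=e^{\theta|v|^2}$ and $\tw=e^{\tilde\theta|v|^2}$.

(b) A weak solution is a function $h$ such that $wh$ is bounded on bounded time intervals, \eqref{eq:h} holds in distributions, and the data are attained as traces.

(c) The kinetic weight of \cite{Cao,CJ} is $\alpha_h=\delta'$ where $d\ge\delta$, and
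\[
\alpha_h=\chi_{\delta'}\Big(\big[\,|v\cdot\nabla d|^2+d^2-2d\,v\cdot\nabla^2d\,v+2d\,E_h(t,\tilde x)\cdot n(\tilde x)\big]^{1/2}\Big)\quad\text{where }d<\delta .
\]
Here $\delta'>0$ is fixed and $\chi_{\delta'}(s)$ is nondecreasing, equal to $s$ for $s\le\delta'/4$ and to $\delta'$ for $s\ge\delta'/2$.
\end{definition}

Let $\nabla_{\tan}$ be the gradient along $\p\Omega$. For locally Lipschitz $f_b$ put
\[
|f_b|_1=\operatorname*{ess\,sup}_{\gamma_-}\,w\,\big(|f_b|+|\nabla_{\tan}f_b|+|\nabla_vf_b|\big).
\]
Our hypotheses are
\begin{equation}\label{inflow}
\begin{cases}
\max\big\{\|e^{-\phi_E/2}-1\|_\infty,\ \|\nabla\phi_E\|_\infty,\ \|\nabla^2\phi_E\|_\infty\big\}\le\delta_0,\\
-\p_n\phi_E>C_E>0\ \text{ on }\p\Omega,\qquad |f_b|_1\le\delta_1,\qquad F_b\ge0 .
\end{cases}
\end{equation}

\begin{theorem}\label{thm:steady}
Let $\delta_0>0$ be small, depending on $\Omega,\theta,\tilde\theta$. Let $\delta_1>0$ be small, depending also on $\delta_0$ and $C_E$. Under \eqref{inflow}, system \eqref{VPB} has a stationary solution $F_s=M^2+Mh_s\ge0$. For $2<p<3$,
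\[
\|wh_s\|_\infty+\|\tw\alpha_{h_s}\nabla_{x,v}h_s\|_\infty+\|\tw\nabla_vh_s\|_\infty+\|\tw\nabla_{x,v}h_s\|_{L^p_{x,v}}\le C_1\delta_1,
\]
with $C_1$ independent of $\delta_1$. It is the only stationary weak solution with $\|wh\|_\infty\le\eta$, where $\eta>0$ depends only on $\Omega,\theta,\tilde\theta,\delta_0$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{CJ}, whose hypotheses imply \eqref{inflow} with $C_E=\delta_0/2$. We need no bound on $\nabla^3\phi_E$ and no lower bound on $C_E/\delta_0$. The uniqueness class is also larger, since no bound on $\nabla_vh$ is required of the competing solution.
\end{remark}

\subsection{Dynamical problem and stability analysis}

The next result contains \cite[Theorem 2]{CJ}.

\begin{theorem}\label{thm:dyn}
In the setting of Theorem~\ref{thm:steady}, let $2<p<3$ and let $\delta_2>0$ be small. Suppose that $F_0=F_s+Mf_0\ge0$, that $f_0|_{\gamma_-}=0$, and that
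\[
\|wf_0\|_\infty+\|\tw\alpha_{h_s+f_0}\nabla_{x,v}f_0\|_\infty+\|\tw\nabla_vf_0\|_\infty+\|\tw\nabla_{x,v}f_0\|_{L^p_{x,v}}\le\delta_2 .
\]
Then \eqref{VPB} has exactly one global weak solution $F=F_s+Mf$ with $F(0)=F_0$, and $F\ge0$. There are $\lambda,C_2,C_3>0$, independent of $\delta_1,\delta_2$, such that for all $t\ge0$
\begin{gather*}
\|wf(t)\|_\infty\le C_2\delta_2e^{-\lambda t},\\
\|\tw\alpha_{h_s+f}\nabla_{x,v}f(t)\|_\infty+\|\tw\nabla_vf(t)\|_\infty+\|\tw\nabla_{x,v}f(t)\|_{L^p_{x,v}}\le C_3(\delta_1+\delta_2).
\end{gather*}
\end{theorem}

\subsection{Main difficulties and proof strategy}

As in \cite{CJ}, the bound on $\nabla_vh$ without kinetic weight is what allows two solutions to be compared. We reach it by a different route.

\begin{itemize}
\item \emph{Derivative estimates.}
In \cite{CJ}, a $W^{1,p}$ estimate is proved by integrating by parts in a double Duhamel formula. This requires second derivatives of the flow and third derivatives of the potential. The estimate is then upgraded to a pointwise one by the nonlocal-to-local estimates of \cite{Cao}.

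We instead split $\nabla_xh=q_0+q_1$, where $q_0$ is the transport of the initial and boundary values of $\nabla_xh$. It is $O(d^{-1/2})$. Since $d$ does not depend on $v$, the collision operator preserves this bound, and one integration along characteristics removes the singularity (Lemma~\ref{lem:char}). Hence $q_1$ and $\nabla_vh$ solve the linearized Boltzmann equation, in integral form, with bounded forcing. The ordinary $L^\infty$ estimate then applies to them.

For straight lines, the integrability of $d^{-1/2}$ is due to I-K.~Chen, Chuang, Hsia and Su \cite[Lemma 5.12]{CCHS}. It is used in \cite{CHK} within a H\"older bootstrap for the equation without fields.

\item \emph{The $L^2$ estimate.}
The single multiplier $1-\e(x\cdot v)e^{-|v|^2/3}$ replaces the elliptic test functions of \cite{EGKM,CJ}. Weights in $x\cdot v$ were used for inflow problems by Deng and Duan \cite{DD}. The new difficulty is the term $\cV h$, which is not small. The exponent $\frac13$ decouples it from the temperature, and Pohozaev's identity gives the remaining term a good sign.

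\item \emph{Existence and positivity.}
The linear estimates are uniform in time, so one contraction gives global solutions, and any two of them approach each other. The stationary solution is their limit, as in Serrin's construction of periodic flows \cite{S}. Neither the continuation in the coupling constant of \cite{CJ} nor a separate local theory is needed. For positivity we estimate the negative part, a familiar device (see \cite{LZ}). Here it is supported at large velocities, where the gain term is weak.
\end{itemize}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:L2} and \ref{sec:C1} treat the linear problem. Section~\ref{sec:uniq} proves uniqueness. Theorems~\ref{thm:steady} and \ref{thm:dyn} are proved in Sections~\ref{sec:exist} and \ref{sec:dyn}.

\subsection{Notation}
A \emph{weight} is a function $W=\jv^je^{\vartheta|v|^2}$ with $\vartheta\in\{\tilde\theta,\theta\}$ and $|j|\le2$, where $\jv=(1+|v|^2)^{1/2}$. The \emph{basic weights} are $w$, $\tw$ and $w_1=w/\jv$. We write $\|f\|_W=\operatorname{ess\,sup}W|f|$, the supremum being over all variables that are not fixed. The norms $\|f\|_2$ and $\|f\|_{2,\nu}=\|\nu^{1/2}f\|_2$ are $L^2$ norms at a fixed time.

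Constants $c,C>0$ depend only on $\Omega,\theta,\tilde\theta$. Constants $c_*,C_*>0$ may also depend on $\delta_0,C_E,\delta,\delta',p$. Every smallness condition on $\delta_0$ involves only constants of the first kind. We assume \eqref{inflow} throughout.

\section{Preliminary}\label{sec:prelim}

\subsection{Estimates for the characteristics and the kinetic weight}

We call a continuous field $E(t,x)$ on $[0,\infty)\times\bar\Omega$ \emph{admissible} if it is Lipschitz in $x$ and
\[
|E|\le2\delta_0,\qquad|\nabla_xE|\le2\delta_0,\qquad E\cdot n\ge C_E/2\ \text{ on }\p\Omega .
\]
We extend $E$ and $\rho$ to $x\in\R^3$ by composing with the projection onto $\bar\Omega$, and set $E(t)=E(0)$ for $t<0$. Let $Z(s)=(X(s),V(s))$ solve $\dot X=V$, $\dot V=E(s,X)$ with $Z(t)=(x,v)$. This flow is bi-Lipschitz and preserves Lebesgue measure. The entry time is
\[
\tau(t,x,v)=\inf\{s\in[0,t]:\ X([s,t])\subset\Omega\}.
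\]

Fix $D\in C^2(\bar\Omega)$, positive in $\Omega$ and equal to $d-d^2$ near $\p\Omega$. Then $D\asymp d$, and $\nabla^2D\le-cI$ near $\p\Omega$ by \eqref{curv}. We work with the field-independent kinetic weight
\[
\beta(x,v)=\min\big\{1,\ (|v\cdot\nabla D|^2+\jv^2D)^{1/2}\big\}.
\]
It satisfies
\begin{equation}\label{beta}
\sqrt d\le C\beta,\qquad \beta=\min\{1,|n\cdot v|\}\ \text{ on }\p\Omega,\qquad
c_*\beta\le\alpha_h\le C_*\beta\ \text{ if }\|\nabla\phi_h\|_\infty\le C_E/2 .
\end{equation}
Indeed, by \eqref{curv} the bracket in Definition~\ref{def}(c) is then comparable to $|v\cdot\nabla d|^2+\jv^2d$. Moreover,
\begin{equation}\label{Lp}
\jv^{-2}\beta^{-1}\in L^p(\Omega\times\R^3)\qquad(2<p<3).
\end{equation}
To see this near $\p\Omega$, put $v_n=v\cdot\nabla d$ and note that $\beta^{-1}\le1+C(|v_n|+\sqrt d)^{-1}$. The factor $\jv^{-2p}$ is integrable both on $\R^3$ and in the two tangential variables. Finally $\int_\R(|v_n|+\sqrt d)^{-p}\dd v_n\le Cd^{(1-p)/2}$, which is integrable in $x$ for $p<3$.

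The first assertion of the next lemma is a velocity lemma in the spirit of \cite{G,HV,Cao}. The second is the key estimate.

\begin{lemma}\label{lem:char}
Let $E$ be admissible and $x\in\Omega$. Then $\beta(Z(s))\le C_*\beta(Z(s'))$ for all $s,s'\in[\tau,t]$, and
\[
\int_\tau^te^{-\frac14\int_s^t\nu(V)}\frac{\nu(V(s))}{\sqrt{d(X(s))}}\dd s\le C_* .
\]
\end{lemma}

\begin{proof}
Let $\zeta(s)=D(X(s))\ge0$, so that $\zeta''=V\cdot\nabla^2D\,V+E\cdot\nabla D$. The function $E\cdot\nabla D$ is Lipschitz in $x$ and at most $-C_E/2$ on $\p\Omega$. So there is $\ell\in(0,1)$, depending on $C_E$ and $\Omega$, such that
\[
c_*\langle V\rangle^2\le-\zeta''\le C\langle V\rangle^2\qquad\text{where }\zeta<\ell .
\]
By concavity, no component of $\{s\in[\tau,t]:\zeta(s)<\ell\}$ has $\zeta=\ell$ at both ends. Each component therefore contains $\tau$ or $t$, and there are at most two. Off these components we have $\sqrt\ell\le\beta\le1$ and $d\ge c\ell$, so that part of the integral is at most $C\ell^{-1/2}$. It remains to prove both assertions on one component, with endpoints $s_1<s_2$.

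There $1\ge\zeta(s)\ge\frac{c_*}2(s-s_1)(s_2-s)$, so $s_2-s_1\le C_*$. Thus $V$ varies by at most $C_*$, and $\langle V\rangle$ is comparable to $R=\langle V(s_1)\rangle$. Hence $a\le-\zeta''\le b$, with $a=c_*R^2$ and $b=C_*R^2$. Since $\nu\asymp\jv$,
\[
\int_{s_1}^{s_2}\frac{\nu(V)}{\sqrt\zeta}\dd s\le C_*R\sqrt{\frac2a}\int_{s_1}^{s_2}\frac{\mathrm ds}{\sqrt{(s-s_1)(s_2-s)}}=\pi C_*R\sqrt{\frac2a}\le C_* .
\]
Next, the functions $\zeta'^2+2a\zeta$ and $\zeta'^2+2b\zeta$ agree up to a factor $b/a\le C_*$. Their derivatives $2\zeta'(\zeta''+a)$ and $2\zeta'(\zeta''+b)$ have opposite signs. On an interval where $\zeta$ is monotone, one function increases and the other decreases, so each varies by a factor at most $b/a$. There are at most two such intervals. As $\beta^2=\min\{1,\zeta'^2+\langle V\rangle^2\zeta\}$, the first assertion follows.
\end{proof}

Given a continuous damping $\tilde\nu(t,x,v)$ with $\nu/2\le\tilde\nu\le C\nu$, define
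\[
J(y_0,y_b)=e^{-\int_\tau^t\tilde\nu}\big[\mathbf 1_{\tau=0}\,y_0(Z(0))+\mathbf 1_{\tau>0}\,y_b(Z(\tau))\big],\qquad
TG=\int_\tau^te^{-\int_s^t\tilde\nu}G(s,Z(s))\dd s ,
\]
where $\tilde\nu$ is integrated along $Z$. For bounded $y_0,y_b,G$, the function $J(y_0,y_b)+TG$ is the unique bounded weak solution of $\cD_Ey+\tilde\nu y=G$ with initial value $y_0$ and inflow $y_b$. \emph{Unless stated otherwise, $\tilde\nu=\rho\nu$.}

Every weight satisfies $|\frac{\mathrm d}{\mathrm ds}\log W(V)|\le C\delta_0\nu(V)\le\frac14\nu(V)$. Therefore
\begin{equation}\label{Wflow}
W(v)e^{-\int_s^t\tilde\nu}\le W(V(s))e^{-\frac14\int_s^t\nu(V)} .
\end{equation}
This gives
\begin{equation}\label{JT}
\|J(y_0,y_b)\|_W\le\|y_0\|_W+\|y_b\|_W,\qquad\|TG\|_W\le4\|G/\nu\|_W,\qquad\|TG(t)\|_W\le\int_0^t\|G(s)\|_W\dd s .
\end{equation}
Together with Lemma~\ref{lem:char}, it also gives
\begin{equation}\label{key}
\|\beta J(y_0,y_b)\|_W\le C_*\big(\|\beta y_0\|_W+\|\beta y_b\|_W\big),\qquad
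\|TG\|_W\le C_*\|\sqrt d\,G/\nu\|_W .
\end{equation}

We use Green's formula in the form proved by Mischler \cite{M}. Let $E$ be bounded and in $L^1_{\rm loc}(\mathrm dt;W^{1,1}(\Omega))$, and let $y,G$ be bounded with $\cD_Ey=G$ in distributions. Then $y$ is continuous in $t$ with values in $L^1_{\rm loc}$ and has a boundary trace. For $k=1,2$ and $\psi\in C^1_c(\bar\Omega\times\R^3)$,
\begin{equation}\label{green}
\frac{\mathrm d}{\mathrm dt}\iint y^k\psi+\iint_{\p\Omega\times\R^3}y^k\psi\,n\cdot v=\iint\big(y^k\cD_E\psi+ky^{k-1}G\psi\big).
\end{equation}
Our functions have Gaussian decay in $v$, so the restriction on the support of $\psi$ can be dropped.

\subsection{Properties of the collision operators}

The following facts are classical \cite[Chapter 3]{Gl}. One has $\nu\asymp\jv$ and $|\nabla\nu|\le C$. For hard spheres, $\Gamma_+(f,g)=\Gamma_+(g,f)$. The operator $K$ is bounded on $L^2_v$, with kernel
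\begin{equation}\label{grad}
|\mathbf k(v,u)|\le C\big(|v-u|+|v-u|^{-1}\big)\exp\Big(-\frac{|v-u|^2}8-\frac{(|v|^2-|u|^2)^2}{8|v-u|^2}\Big).
\end{equation}
The operator $\cL$ is symmetric, and its kernel is spanned by $\sqrt\mu$, $v_i\sqrt\mu$, $|v|^2\sqrt\mu$. If $\mathbf P$ is the orthogonal projection onto this kernel and $f^\perp=f-\mathbf Pf$, then $\int f\cL f\dd v\ge c\int\nu|f^\perp|^2\dd v$.

\begin{lemma}\label{lem:coll}
Let $f,g$ be functions of $v$.
\begin{enumerate}
\item[(a)] For a basic weight, $\|\nu^{-1}\Gamma_\pm(f,g)\|_W+\|\nu^{-1}\Gamma_\pm(g,f)\|_W\le C\|f\|_w\|g\|_W$.
\item[(b)] For any weight, $\|\jv\Gamma_+(\sqrt\mu,g)\|_W+\|\jv Kg\|_W\le C\|g\|_W$. Also $\|\jv\Gamma_+(f,g)\|_{\tw}\le C\|f\|_w\|g\|_{\tw}$.
\item[(c)] One has $|Kg|\le C\|g\|_{L^2_v}$. For a basic weight and $N\ge1$,
\[
\|Kg\|_W\le CN^{-1}\|g\|_W+C_N\|g\|_{L^2(|v|\le N)}.
\]
\item[(d)] Let $e_b=e^{-b\jv}$ with $0\le b\le1$. Then
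\[
\|\nu^{-1/2}e_b\Gamma(f,g)\|_{L^2_v}+\|\nu^{-1/2}e_b\Gamma(g,f)\|_{L^2_v}\le C\|f\|_w\|\nu^{1/2}e_bg\|_{L^2_v}.
\]
\item[(e)] $\nabla_v\Gamma_\pm(f,g)=\Gamma_\pm(\nabla_vf,g)+\Gamma_\pm(f,\nabla_vg)+\Gamma'_\pm(f,g)$, where $\Gamma'_\pm$ satisfies (a). In particular $|[\nabla_v,K]g|+|[\nabla_v,\cL]g|\le C\nu w^{-1}\|g\|_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds for the loss terms follow directly from the definition of $\nu_f$, so we treat the gain terms.

(a) Conservation of energy gives $W(v)\le\langle u\rangle W(v')w(u')$, and $\iint B\langle u\rangle\sqrt{\mu(u)}\dd\omega\dd u\le C\nu$.

(b) Let $\vartheta$ be the exponent of $W$. Put $\vartheta'=\frac14$ for the first bound and $\vartheta'=\theta$ for the second, so that $\vartheta'>\vartheta$. Since $|v|^2-|v'|^2\le|u'|^2$ and $|v-v'|=|u-u'|=B$,
\[
\frac{W(v)}{W(v')}\sqrt{\mu(u)}\,e^{-\vartheta'|u'|^2}\le C\langle B\rangle^2e^{-|u|^2/4-(\vartheta'-\vartheta)|u'|^2}\le Ce^{-c|u|^2-cB^2}.
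\]
Now use $\int_{\mathbb S^2}Be^{-cB^2}\dd\omega\le C|v-u|^{-1}$ and $\int e^{-c|u|^2}|v-u|^{-1}\dd u\le C\jv^{-1}$. For $K$, note that $Kg=2\Gamma_+(\sqrt\mu,g)-\nu_g\sqrt\mu$.

(c) By \eqref{grad} and $\vartheta<\frac14$, both $|\mathbf k|$ and $|\mathbf k|W(v)/W(u)$ are at most $Ce^{-c|v-u|^2}/|v-u|$. This is square integrable in $u$, which gives the first bound and handles $g\mathbf 1_{|v|\le N}$. To $g\mathbf 1_{|v|>N}$ apply (b) with the weight $W/\jv$.

(d) Since $e_b(v)\le e^{|u|}e_b(v')$, the Cauchy--Schwarz inequality gives
\[
|e_b\Gamma_+(f,g)|^2\le C\nu\iint Bf(u')^2(e_bg)(v')^2\dd\omega\dd u .
\]
Divide by $\nu$, integrate in $v$, and change variables from $(u,v)$ to $(u',v')$.

(e) Substitute $u=v+z$ and differentiate. Then $\Gamma'_\pm$ is $\Gamma_\pm$ with $\nabla\sqrt\mu$ in place of $\sqrt\mu$.
\end{proof}

\subsection{Estimates for the potential}

\begin{lemma}\label{lem:phi}
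If $\sqrt d\,|\nabla a|\le1$ in $\Omega$, then $|a(x)-a(x')|\le C|x-x'|^{1/2}$. Moreover, for every $\e>0$,
\begin{gather*}
\|\phi_h\|_{H^2}\le C\|a_h\|_2,\qquad\|\nabla\phi_h\|_\infty\le C\|h\|_\infty^{1/2}\|h\|_2^{1/2},\\
\|\nabla^2\phi_h\|_\infty\le\e\|\sqrt d\,\nabla_xh\|_\infty+C_\e\|h\|_\infty .
\end{gather*}
\end{lemma}

\begin{proof}
The function $d$ is concave, so $d\ge s\,d(0)$ on $(1-s)\Omega$. Take $s=|x-x'|/\operatorname{diam}\Omega$, and integrate $\nabla a$ along the polygon with vertices $x$, $(1-s)x$, $(1-s)x'$, $x'$. Each side contributes at most $C\sqrt s$.

For the Dirichlet problem one has $\|\phi_h\|_{W^{2,q}}\le C\|a_h\|_{L^q}$ for $q=2,4$, and $\|\phi_h\|_{C^{2,1/4}}\le C\|a_h\|_{C^{0,1/4}}$ \cite[Chapters 6 and 9]{GT}. Combine these with $W^{2,4}\subset C^1$ and the interpolation inequalities $\|a\|_{L^4}^2\le\|a\|_\infty\|a\|_2$ and $\|a\|^2_{C^{0,1/4}}\le C\|a\|_\infty\|a\|_{C^{0,1/2}}$.
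\end{proof}

\section{\texorpdfstring{A priori $L^2$--$L^\infty$ estimate}{A priori L2-Linfty estimate}}\label{sec:L2}

For $\kappa\in\{0,1\}$ and a given field $E$, consider
\begin{equation}\label{lin}
\cD_Ey+\rho\cL y+\kappa\cV y=G,\qquad y(0)=y_0,\qquad y|_{\gamma_-}=y_b .
\end{equation}
We need $\kappa=1$ for the solution and $\kappa=0$ for its derivatives. In this section $W$ is a basic weight.

\begin{lemma}\label{lem:L2}
Let $E$ be as in \eqref{green}, with $|E|\le2\delta_0$. Let $y$ solve \eqref{lin} with $y_b=0$ and $\|y\|_W+\|G/\nu\|_W<\infty$. There is a time-independent quadratic form $\cE(y)\asymp\|y\|_2^2$ such that
\[
\frac{\mathrm d}{\mathrm dt}\cE(y)+c\|y\|_{2,\nu}^2\le C\|\nu^{-1/2}G\|_2^2 .
\]
\end{lemma}

\begin{proof}
Write $\phi=\phi_y$, $\chi=e^{-|v|^2/3}$ and $m=-(x\cdot v)\chi$. For small $\e>0$ set
\[
\cE(y)=\iint(1+\e m)y^2+\kappa\|\nabla\phi\|_2^2 .
\]
We apply \eqref{green} with $k=2$ and $\psi=1+\e m\ge\frac12$. The boundary term is nonnegative.

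\emph{Transport and collisions.} We have $-\cD_Em=|v|^2\chi+O(\delta_0)$. Since $\ker\cL$ has finite dimension,
\[
\iint|v|^2\chi y^2\ge c\|y\|_{2,\nu}^2-C\|y^\perp\|_{2,\nu}^2 .
\]
By coercivity, $\iint\psi\rho\,y\cL y\ge c\|y^\perp\|^2_{2,\nu}-C\e\|y^\perp\|_{2,\nu}\|y\|_{2,\nu}$.

\emph{The field energy.} Let $j=\int vMy\dd v$. Multiplying \eqref{lin} by $M$ and integrating in $v$ gives
\[
\p_ta_y+\nabla\cdot j=R,\qquad R=\int(y\,\cD_EM+MG)\dd v,\qquad|\cD_EM|\le C\delta_0|v|M .
\]
Pairing with $\phi\in H^1_0$, we obtain
\[
\iint y\cV y=\int j\cdot\nabla\phi=\frac12\frac{\mathrm d}{\mathrm dt}\|\nabla\phi\|_2^2-\int R\phi,\qquad
\Big|\int R\phi\Big|\le C\delta_0\|y\|_2^2+C\|y\|_2\|\nu^{-1/2}G\|_2 .
\]

\emph{The field against $m$.} Write $\mathbf Py=\big(\rho^{-1/2}a_y+\mathbf b\cdot v+\mathbf c\,(|v|^2-3)\big)\sqrt\mu$. The function $\chi\mu$ is a multiple of a Gaussian of variance $\frac35$ in each direction. Hence
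\[
\int|v|^4\chi\mu\dd v=5\cdot\tfrac35\int|v|^2\chi\mu\dd v,\qquad\text{and so}\qquad\int v_iv_j(|v|^2-3)\chi\mu\dd v=0 .
\]
Thus $\mathbf c$ does not contribute to $\iint m\,\mathbf Py\,\cV y$. By parity, neither does $\mathbf b$. With $c_\chi=\int v_1^2\chi\mu\dd v$, Pohozaev's identity gives
\[
\iint m\,\mathbf Py\,\cV y=c_\chi\int_\Omega(x\cdot\nabla\phi)\Delta\phi
=\frac{c_\chi}2\Big(\int_\Omega|\nabla\phi|^2+\int_{\p\Omega}(x\cdot n)|\p_n\phi|^2\Big)\ge0 .
\]
The remaining part $\iint m\,y^\perp\cV y$ is bounded by $C\|y^\perp\|_2\|y\|_2$.

Adding these estimates, we find
\[
\frac{\mathrm d}{\mathrm dt}\cE+(c-C\e)\|y^\perp\|^2_{2,\nu}+(c\e-C\delta_0)\|y\|_{2,\nu}^2
\le C\big(\e\|y^\perp\|_{2,\nu}+\|\nu^{-1/2}G\|_2\big)\|y\|_{2,\nu}.
\]
Choose $\e$ small, then $\delta_0$ small, and use Young's inequality.
\end{proof}

Put $A_\kappa=\rho K-\kappa\cV$. For admissible $E$, problem \eqref{lin} is equivalent to
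\[
(I-TA_\kappa)y=J(y_0,y_b)+TG .
\]
The next proof is Guo's $L^2$--$L^\infty$ argument \cite{G}.

\begin{proposition}\label{prop:Linf}
Let $E$ be admissible. On every time interval $[0,t_0]$, the operator $I-TA_\kappa$ is invertible for the norm $\|\cdot\|_W$, and
\begin{equation}\label{res}
\|y\|_W\le C\|(I-TA_\kappa)y\|_W ,
\end{equation}
with $C$ independent of $t_0$ and $E$. In particular, \eqref{lin} has a unique solution with $\|y\|_W<\infty$, and
\begin{equation}\label{Linf}
\|y\|_W\le C\big(\|y_0\|_W+\|y_b\|_W+\|G/\nu\|_W\big).
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:coll} and \ref{lem:phi}, $A_\kappa$ is bounded for $\|\cdot\|_W$ at each time. By \eqref{JT}, $(TA_\kappa)^k$ has norm at most $(Ct_0)^k/k!$, so the Neumann series converges.

Let $g=(I-TA_\kappa)y$. Then $y-g$ solves \eqref{lin} with zero data and source $A_\kappa g$. Lemma~\ref{lem:L2} gives
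\begin{equation}\label{L2g}
\|y(t)\|_2\le C\|g\|_W\qquad\text{for a.e. }t .
\end{equation}
Put $g_1=g-\kappa T\cV y$. Then $y=g_1+T\rho Kg_1+T\rho KT\rho Ky$. By \eqref{L2g} and Lemmas~\ref{lem:coll}(c) and \ref{lem:phi},
\begin{equation}\label{double}
\|y\|_W\le C\|g\|_W+C\|y\|_W^{1/2}\|g\|_W^{1/2}+\frac CN\|y\|_W+C_N\sup_{t,x}\|T\rho Ky(t,x,\cdot)\|_{L^2(|v|\le N)} .
\end{equation}
Let $U(s,x)=\|y(s,x,\cdot)\|_{L^2_v}$, extended by zero outside $\Omega$. Since $|Ky|\le CU$, Minkowski's inequality bounds the last norm by
\[
C\int_0^te^{-c(t-s)}\|U(s,X(s))\|_{L^2(|v|\le N)}\dd s .
\]
The times with $t-s\notin[\e,1/\e]$ contribute at most $C_N\e\|y\|_W$.

For the other times, let $Y$ be the difference of the two trajectories $X$ issued from $(x,v)$ and $(x,\bar v)$. Then $Y(t)=0$, $\dot Y(t)=v-\bar v$ and $|\ddot Y|\le2\delta_0|Y|$. If $\delta_0\le c\e^2$, Gronwall's inequality gives $|Y(s)|\ge\frac\e2|v-\bar v|$. The change of variables $v\mapsto X(s)$ then yields
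\[
\|U(s,X(s))\|_{L^2_v}\le(2/\e)^{3/2}\|y(s)\|_2\le C_\e\|g\|_W .
\]
Choose $N$ large, then $\e$ small, then $\delta_0$ small. Now \eqref{double} gives \eqref{res}, and \eqref{Linf} follows from \eqref{JT}.
\end{proof}

\section{\texorpdfstring{Weighted $C^1_{x,v}$ estimate and $C^1_v$ estimate without kinetic weight}{Weighted C1 estimate and C1v estimate}}\label{sec:C1}

In this section $E$ is admissible and $W\in\{w_1,\tw\}$. Note that $W\le Cw/\nu$. Define
\[
[h]_W=\|h\|_w+\|\beta\nabla_xh\|_W+\|\nabla_vh\|_W,\qquad
[G]'_W=\|G/\nu\|_w+\|\sqrt d\,\nu^{-1}\nabla_{x,v}G\|_W .
\]
Let $\cX_W$ and $\cY_W$ be the spaces of continuous functions, locally Lipschitz in $(x,v)\in\Omega\times\R^3$, for which $[\,\cdot\,]_W$ and $[\,\cdot\,]'_W$ respectively are finite. By the first part of Lemma~\ref{lem:phi}, such functions extend continuously to $\p\Omega$. We have $\sqrt d\le C\beta$, and $\sqrt d$ commutes with the collision operators. So Lemmas~\ref{lem:coll} and \ref{lem:phi} give
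\begin{equation}\label{source}
[A_1h]'_W\le C[h]_W,\qquad[\cN(h)]'_W\le C[h]_W^2 .
\end{equation}

Fix an initial value $h_0(x,v)\in\cX_W$ with $h_0=f_b$ on $\gamma_-$. We first check that the transport equation may be differentiated. As in \cite{GKTT}, the normal derivative on $\gamma_-$ is read off from the equation. Gradients are row vectors.

\begin{lemma}\label{lem:diff}
Let $S\in\cY_W$ on $[0,t_0]$, and let $h=J(h_0,f_b)+TS$. On $\gamma_-$ put
\[
q_b=\nabla_{\tan}f_b+\frac n{n\cdot v}\big(S-\rho\nu f_b-v\cdot\nabla_{\tan}f_b-E\cdot\nabla_vf_b\big).
\]
Then $h\in\cX_W$. Its derivatives $q=\nabla_xh=q_0+q_1$ and $r=\nabla_vh$ satisfy
\begin{equation}\label{qr}
\begin{split}
q_0&=J(\nabla_xh_0,q_b),\qquad q_1=T\big(\nabla_xS-\nu h\nabla\rho-r\nabla_xE\big),\\
r&=J(\nabla_vh_0,\nabla_vf_b)+T\big(\nabla_vS-\rho h\nabla\nu-q_0-q_1\big).
\end{split}
\end{equation}
Moreover $\|q_1\|_W+\|r\|_W<\infty$, and
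\begin{equation}\label{q0}
\|\beta q_b\|_{w_1}+\|\beta q_0\|_W\le C_*\big([h_0]_W+|f_b|_1+\|S/\nu\|_w\big).
\end{equation}
\end{lemma}

\begin{proof}
Label characteristics by $z=Z(t)$. Put $H(s,z)=h(s,Z(s))$ and $\Lambda(s,z)=e^{-\int_s^t\rho\nu}$. For $\tau<s\le t$,
\begin{equation}\label{H}
(\Lambda H)(s,z)=\Lambda(\tau,z)\,h_0(Z(\tau))+\int_{\tau}^s\Lambda(s',z)\,S(s',Z(s'))\dd s' .
\end{equation}
For $z$ near an interior point, Lemma~\ref{lem:char} bounds $\beta$ from below along the characteristics. They therefore meet $\p\Omega$ transversally, so $\tau$ is locally Lipschitz. For the same reason $h_0$ is Lipschitz near $Z(\tau)$.

In the integral, replace $\tau$ by $\tau+\e$. The result is Lipschitz in $z$ and obeys the Leibniz rule. As $\e\to0$, its gradient stays locally bounded and converges a.e. This is because $S$ is continuous up to $\p\Omega$, and $\nabla_{x,v}S=O(d^{-1/2})$ is integrable along characteristics by Lemma~\ref{lem:char}. Hence $h$ is continuous and locally Lipschitz, and \eqref{H} may be differentiated in $z$.

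The chain rule and the variational equation hold along almost every characteristic. Indeed, the flow is bi-Lipschitz. So almost every characteristic starts at a point of differentiability of $h_0$ or $f_b$, and at almost every time lies at a point where $E,\rho,S$ are differentiable in $(x,v)$.

We find that $\nabla_zH$ is absolutely continuous in $s\in[\tau,t]$, with
\[
\nabla_zH=(q,r)\,\p_zZ,\qquad
\p_s\nabla_zH=\nabla_{x,v}(S-\rho\nu h)\,\p_zZ,\qquad
\p_s\p_zZ=\begin{pmatrix}0&I\\ \nabla_xE&0\end{pmatrix}\p_zZ .
\]
Since $\p_zZ$ is invertible, along the characteristic we have
\begin{equation}\label{ode}
\dot q+r\nabla_xE=\nabla_x(S-\rho\nu h),\qquad\dot r+q=\nabla_v(S-\rho\nu h).
\end{equation}
If $\tau=0$, the initial value of $(q,r)$ is $\nabla_{x,v}h_0$. If $\tau>0$, then $\nabla_z\tau=-n\,\p_zX/(n\cdot V)$, and \eqref{H} gives
\[
\nabla_zH|_{s=\tau+}=(\nabla_{\tan}f_b,\nabla_vf_b)\,\p_zZ+\big(\rho\nu f_b+V\cdot\nabla_{\tan}f_b+E\cdot\nabla_vf_b-S\big)\nabla_z\tau=(q_b,\nabla_vf_b)\,\p_zZ .
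\]
This proves \eqref{qr}.

Estimate \eqref{q0} follows from \eqref{beta} and \eqref{key}. By \eqref{key}, all terms on the right of the equations for $q_1$ and $r$ are bounded in $\|\cdot\|_W$, except possibly $T(r\nabla_xE)$ and $Tq_1$. Gronwall's inequality along each characteristic, with \eqref{Wflow}, now shows that $\|q_1\|_W+\|r\|_W<\infty$.
\end{proof}

\begin{proposition}\label{prop:C1}
Let $G\in\cY_W$ on $[0,\infty)$. The solution $h$ of \eqref{lin} with $\kappa=1$ and data $(h_0,f_b)$ belongs to $\cX_W$, and
\[
[h]_W\le C_*\mathsf B,\qquad\mathsf B=[h_0]_W+|f_b|_1+[G]'_W .
\]
\end{proposition}

\begin{proof}
We work on an arbitrary interval $[0,t_0]$.

\emph{Step 1. Finiteness.} Let $h^0=0$ and $h^{k+1}=J(h_0,f_b)+T(A_1h^k+G)$. These are the partial sums of the Neumann series, so they converge to $h$ in $\|\cdot\|_w$. By \eqref{source} and induction, Lemma~\ref{lem:diff} applies to each of them. By \eqref{q0}, $\|\beta q_0^k\|_W$ is bounded uniformly in $k$.

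Put $m_k(t)=\|q^k_1(t)\|_W+\|r^k(t)\|_W$. In \eqref{qr}, use the last bound of \eqref{JT} on the terms containing $q_1$, $r$ or $\nabla^2\phi_{h^k}$, and use \eqref{key} on the other source terms. With Lemma~\ref{lem:phi}, this gives
\[
m_{k+1}(t)\le C'+C\int_0^t(m_k+m_{k+1})\dd s ,
\]
where $C'$ is independent of $k$. Gronwall's inequality bounds $\max_{j\le k}m_j$ uniformly in $k$. Hence $h\in\cX_W$ on $[0,t_0]$.

\emph{Step 2. The uniform bound.} Apply Lemma~\ref{lem:diff} to $h$ itself, with $S=A_1h+G$. By \eqref{Linf} and \eqref{q0},
\[
\|h\|_w+\|\beta q_0\|_W+\|\sqrt d\,q_0\|_W\le C_*\mathsf B .
\]
Equations \eqref{qr} read
\begin{align*}
(I-TA_0)q_1&=T\big(\rho Kq_0-\nabla\rho\,\cL h+\nabla_xG\big)-T\big(r\nabla_xE+\nabla_x\cV h\big),\\
(I-TA_0)r&=J(\nabla_vh_0,\nabla_vf_b)+T\big(-q_0-\rho[\nabla_v,\cL]h-\nabla_v\cV h+\nabla_vG\big)-Tq_1 .
\end{align*}
In each line, every term but the last is bounded by $C_*\mathsf B$, by \eqref{JT}, \eqref{key} and Lemma~\ref{lem:coll}. Lemma~\ref{lem:phi} with $\e=\delta_0$ gives $\|\nabla_x\cV h\|_W\le C_*\mathsf B+C\delta_0\|q_1\|_W$. Thus \eqref{res} yields
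\[
\|q_1\|_W\le C_*\mathsf B+C\delta_0\big(\|r\|_W+\|q_1\|_W\big),\qquad\|r\|_W\le C_*\mathsf B+C\|q_1\|_W .
\]
Both norms are finite, and $C$ does not depend on $\delta_0$. For small $\delta_0$ we conclude that $\|q_1\|_W+\|r\|_W\le C_*\mathsf B$, independently of $t_0$.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

For two functions $h,\bar h$ with difference $f=h-\bar h$,
\[
\cN(h)-\cN(\bar h)=\sqrt\rho\,\big[\Gamma(h,f)+\Gamma(f,\bar h)\big]-\tfrac12v\cdot\big(f\nabla\phi_h+\bar h\nabla\phi_f\big).
\]
Hence, at each time and for each basic weight,
\begin{equation}\label{Ndiff}
\|\nu^{-1}(\cN(h)-\cN(\bar h))\|_W\le C\big(\|h\|_w+\|\bar h\|_w\big)\|f\|_W .
\end{equation}
If $h$ and $\bar h$ both solve \eqref{eq:h}, then
\begin{equation}\label{diff}
\cD_{E_h}f+\rho\cL f+\cV f=G_f:=\cN(h)-\cN(\bar h)+\nabla\phi_f\cdot\nabla_v\bar h,\qquad f|_{\gamma_-}=0 .
\end{equation}
As in \cite{CJ}, we prove uniqueness in $L^2$.

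\begin{proposition}\label{prop:uniq}
Let $h,\bar h$ be weak solutions of \eqref{eq:h}, with $\bar h\in\cX_{\tw}$. Let $\eta=c\delta_0$ with $c$ small. Then $h=\bar h$ in each of the following cases:
\begin{enumerate}
\item[(a)] both are stationary, $\|h\|_w\le\eta$ and $[\bar h]_{\tw}\le\eta$;
\item[(b)] $h(0)=\bar h(0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:phi}, $E_h$ is bounded in $L^\infty\cap H^1$ on bounded time intervals, so \eqref{green} applies. Also $\|\nabla\phi_f\|_2\le C\|e_bf\|_2$ for $0\le b\le1$. With Lemma~\ref{lem:coll}(d), this gives
\begin{equation}\label{G2}
\|\nu^{-1/2}e_bG_f\|_2\le C\big(\|h\|_w+[\bar h]_{\tw}\big)\|e_bf\|_{2,\nu},\qquad
\|\nu^{-1/2}e_b(\rho\cL f+\cV f)\|_2\le C\|e_bf\|_{2,\nu}.
\end{equation}

(a) Here $|E_h|\le2\delta_0$ and $\cE(f)$ is constant in time. Lemma~\ref{lem:L2} and \eqref{G2} with $b=0$ give $\|f\|_{2,\nu}\le C\eta\|f\|_{2,\nu}$. So $f=0$.

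(b) Work in a bounded time interval. For $t\le1/A$ put $y=e^{-At\jv}f$. Then \eqref{green} and \eqref{G2} give
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|y\|_2^2+cA\|y\|^2_{2,\nu}\le C\big(1+\|h\|_w+[\bar h]_{\tw}\big)\|y\|^2_{2,\nu}.
\]
For large $A$ it follows that $f=0$ on $[0,1/A]$. Repeat the argument on successive intervals.
\end{proof}

\section{Construction of steady solutions}\label{sec:exist}

\subsection{Global solutions}

\begin{proposition}\label{prop:global}
There are $\e_*,\lambda>0$ with the following property. Let $W\in\{w_1,\tw\}$. Let $h_0\in\cX_W$ satisfy $h_0=f_b$ on $\gamma_-$ and $\e:=[h_0]_W+|f_b|_1\le\e_*$.
\begin{enumerate}
\item[(a)] Problem \eqref{eq:h} has a global solution with $h(0)=h_0$ and $[h]_W\le C_*\e$. Its field is admissible.
\item[(b)] If $M+h_0\ge0$, then $M+h\ge0$.
\item[(c)] If $\bar h$ is a solution of \eqref{eq:h} with $[\bar h]_{w_1}\le c$, then $\|(h-\bar h)(t)\|_w\le Ce^{-\lambda t}\|(h-\bar h)(0)\|_w$.
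\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $C_*$ be the constant in Proposition~\ref{prop:C1}. On $[0,\infty)$ consider
\[
\mathcal B=\{h\in\cX_W:\ [h]_W\le2C_*\e\}.
\]
These bounds pass to uniform limits, so $\mathcal B$ is complete for the distance $\|h-\bar h\|_W$. If $\e_*$ is small, Lemma~\ref{lem:phi} shows that $E_h$ is admissible for every $h\in\mathcal B$.

Let $\Psi h$ solve \eqref{lin} with $\kappa=1$, $E=E_h$, $G=\cN(h)$ and data $(h_0,f_b)$. By Proposition~\ref{prop:C1} and \eqref{source},
\[
[\Psi h]_W\le C_*\big(\e+C[h]_W^2\big)\le2C_*\e .
\]
The difference $\Psi h-\Psi\bar h$ solves \eqref{lin} with field $E_h$, zero data, and source
\[
\cN(h)-\cN(\bar h)+\nabla\phi_{h-\bar h}\cdot\nabla_v\Psi\bar h .
\]
By \eqref{Linf} and \eqref{Ndiff}, $\|\Psi h-\Psi\bar h\|_W\le CC_*\e\|h-\bar h\|_W$. So $\Psi$ is a contraction of $\mathcal B$, and its fixed point solves \eqref{eq:h}.

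(b) The function $g=M+h=F/M$ has nonnegative data and solves $\cD_{E_h}g+\tilde\nu g=\sqrt\rho\,\Gamma_+(g,g)$, where
\begin{equation}\label{tnu}
\tilde\nu=\rho\nu+\sqrt\rho\,\nu_h+\tfrac12v\cdot\nabla\phi_h\ge\tfrac34\nu .
\end{equation}
Let $g_-=\max\{-g,0\}\le|h|$. We have $\Gamma_+(g,g)\ge-2\Gamma_+(M+|h|,g_-)$. With the damping \eqref{tnu}, therefore,
\[
g_-\le C\,T\Gamma_+(\sqrt\mu,g_-)+C\,T\Gamma_+(|h|,g_-).
\]
Apply \eqref{JT} with the weight $\jv w$ to the first term and with $w$ to the second. By Lemma~\ref{lem:coll}(a),(b),
\[
wg_-\le C\big(\jv^{-1}+\|h\|_w\big)\|g_-\|_w .
\]
Where $g_->0$ we have $M<\|h\|_w\le C_*\e$, so $|v|$ is as large as we wish when $\e_*$ is small. Hence $\|g_-\|_w\le\frac12\|g_-\|_w$, and $g_-=0$.

(c) Let $f=h-\bar h$. Since $w/\nu\asymp w_1$, estimate \eqref{Ndiff} gives $\|G_f/\nu\|_w\le C(\|h\|_w+[\bar h]_{w_1})\|f\|_w$ at each time. By \eqref{diff}, $e^{\lambda t}f$ solves \eqref{lin} with source $e^{\lambda t}(G_f+\lambda f)$. On any interval $[0,t_0]$, \eqref{Linf} gives
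\[
\|e^{\lambda t}f\|_w\le C\|f(0)\|_w+C\big(\lambda+\|h\|_w+[\bar h]_{w_1}\big)\|e^{\lambda t}f\|_w .
\]
The last term is absorbed when $\lambda$, $\e_*$ and $c$ are small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:steady}}

Extend $f_b$ to $\p\Omega\times\R^3$ by $f_b(x,v)=f_b(x,v-2(n\cdot v)n)$. The extension is locally Lipschitz, satisfies $M+f_b\ge0$, and has first derivatives bounded by $C\delta_1/w_1$. Define
\[
h_0(sx,v)=s\sqrt{\rho(sx)/\rho(x)}\,f_b(x,v),\qquad x\in\p\Omega,\quad0\le s\le1 .
\]
Then $h_0=f_b$ on $\gamma_-$, $M+h_0\ge0$, and $[h_0]_{w_1}\le C\delta_1$. Proposition~\ref{prop:global} gives a global solution $h$ with $M+h\ge0$ and $[h]_{w_1}\le C_*\delta_1$.

Problem \eqref{eq:h} is autonomous, so $h(\cdot+s)$ is also a solution for every $s\ge0$. By Proposition~\ref{prop:global}(c),
\[
\|h(t+s)-h(t)\|_w\le C_*\delta_1e^{-\lambda t}\qquad(s,t\ge0).
\]
Thus $h(t)$ converges in $\|\cdot\|_w$ to a function $h_s$, continuous on $\bar\Omega\times\R^3$. By Lemma~\ref{lem:phi} and \eqref{Ndiff}, we may pass to the limit in the equation for the time translates of $h$. Hence $h_s$ is a stationary solution, with
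\[
h_s|_{\gamma_-}=f_b,\qquad M+h_s\ge0,\qquad[h_s]_{w_1}\le C_*\delta_1 .
\]
The pointwise bounds in the theorem follow from \eqref{beta}. The $L^p$ bound follows from \eqref{Lp}, because $\tw|\nabla_{x,v}h_s|\le C_*\delta_1\jv^{-2}\beta^{-1}$. Uniqueness is Proposition~\ref{prop:uniq}(a), once $C_*\delta_1\le\eta$. \qed

\section{Dynamical problem}\label{sec:dyn}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
Put $h_0=h_s+f_0$ and $\e=\delta_1+\delta_2$. Since $\|\nabla\phi_{h_0}\|_\infty\le C_*\e\le C_E/2$, \eqref{beta} gives $[h_0]_{\tw}\le C_*\e$. Proposition~\ref{prop:global} provides a global solution $h=h_s+f$ with $M+h\ge0$ and $[h]_{\tw}\le C_*\e$. It is unique by Proposition~\ref{prop:uniq}(b). The decay of $f$ is Proposition~\ref{prop:global}(c) with $\bar h=h_s$. The pointwise derivative bounds follow from \eqref{beta}.

It remains to bound $\tw\nabla_{x,v}h$ in $L^p$, for which we need some decay in $v$. Lemma~\ref{lem:diff} applies with $E=E_h$ and $S=A_1h+\cN(h)$. With $\tilde\nu$ as in \eqref{tnu},
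\[
S-\rho\nu h=R-\tilde\nu h,\qquad R=\rho Kh+\sqrt\rho\,\Gamma_+(h,h)-\cV h .
\]
We claim that
\[
|\nabla_{x,v}R|+|h\nabla_{x,v}\tilde\nu|\le C_*\e\,d^{-1/2}\jv^{-1}\tw^{-1}.
\]
For the terms $K\nabla_{x,v}h$ and $\Gamma_+(h,\nabla_{x,v}h)$, this is Lemma~\ref{lem:coll}(b). All other terms are at most $C_*\e\,d^{-1/2}\nu w^{-1}$, by Lemma~\ref{lem:coll}(a),(e) and Lemma~\ref{lem:phi}.

Let $c_0=\frac14\min\nu$ and $P=|\nabla_xh|+c_0|\nabla_vh|$. We may assume $2\delta_0\le c_0^2$. The coupling terms in \eqref{ode} then contribute at most $c_0P$ to $\dot P$. So along almost every characteristic
\[
\dot P+\tfrac12\nu P\le C_*\e\,d^{-1/2}\jv^{-1}\tw^{-1}.
\]
Integrate this inequality with the damping $\nu/2$. To the source and the boundary values apply \eqref{key} with the weight $\jv^2\tw\le Cw_1$, using \eqref{q0}. To the initial values apply \eqref{Wflow}. The result is
\[
\tw P(t,x,v)\le\mathbf 1_{\tau=0}\,(\tw P)(0,Z(0))+C_*\e\,\jv^{-2}\beta^{-1}.
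\]
The flow preserves measure, so the first term has $L^p$ norm at most $C\|\tw\nabla_{x,v}h_0\|_{L^p}\le C_*\e$. The second has $L^p$ norm at most $C_*\e$ by \eqref{Lp}. Subtracting $h_s$ completes the proof.
\end{proof}

\end{document}
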